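# Isotopic Skolem–Noether theorems for Albert algebras, and outer automorphisms in type ${}^2E_6$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garibaldi and Petersson proved a weak Skolem–Noether theorem for cubic étale subalgebras of an Albert algebra and asked whether it holds for isotopic embeddings. We prove that it does, over every field, and we determine exactly when two embeddings are conjugate. We deduce that isotopic Albert algebras with the same invariant $f_5$ are isomorphic. We also treat their conjecture on outer automorphisms in the last open type, ${}^2E_6$. In characteristic not 2 or 3 we prove it unless the order of the Rost invariant is divisible by 6.

## 1. Introduction

Let $F$ be a field of any characteristic, $J$ an Albert $F$-algebra and $E$ a cubic étale $F$-algebra. Write $R_w$ for multiplication by $w\in E$. Embeddings are unital. An *isotopic embedding* $E\to J$ is an embedding into some isotope of $J$.

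### Previous results

Garibaldi and Petersson [GP, Theorem B] proved:

**(B)** *If $i,i':E\to J$ are embeddings, then $g\circ i=i'\circ R_w$ for some $g\in\operatorname{Str}(J)$ and some $w\in E$ of norm 1.*

They left two problems open. The first is whether (B) holds for isotopic embeddings [GP, §4]. The second is to decide when one can take $w=1$ [GP, §7.1]. They solved both for Jordan algebras of dimension 9. For split $E$, the obstruction to conjugacy under $\operatorname{Aut}(J)$ goes back to Albert and Jacobson [AJ].

From (B) they deduced that, for $G$ of type ${}^3D_4$,
$$
\operatorname{im}\big(\operatorname{Aut}(G)(F)\to\operatorname{Aut}(\Delta)(F)\big)=\{\pi:\pi(t_G)=t_G\}. \tag{$*$}
$$
Here $\Delta$ is the Dynkin diagram and $t_G$ is the Tits class. They conjectured $(*)$ for all absolutely simple groups that are simply connected or adjoint. It holds for inner types [Ga12] and for ${}^2A_n$ with $n$ even [GP]. Quéguiner-Mathieu and Tignol [QT] proved it for ${}^2A_5$, and disproved it for the other ${}^2A_n$ with $n$ odd and for ${}^2D_n$.

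This leaves ${}^2E_6$, where $(*)$ says that a group with $t_G=0$ has an outer automorphism over $F$. To my knowledge, this was known only over special fields [Ga12] and for groups with special descriptions, such as Tits constructions (see [GP07] and [LS, Prop. 5.2]).

### New results

**Theorem 1.** *Statement* (B) *holds for all isotopic embeddings $i,i':E\to J$.*

An inclusion $E\subset J$ has a *Springer form* $q$, a quadratic form of rank 8 over $E$ (see §2). Let $\operatorname{Sim}(q)=\{w\in E^\times: wq\cong q\}$.

**Theorem 2.** *Let $J,J'$ be isotopic Albert algebras containing $E$, with Springer forms $q,q'$. The following are equivalent.*

* (a) *The identity of $E$ extends to an isomorphism $J\to J'$.*
* (b) *$q\cong q'$.*
* (c) *There are $v,v'$ with $q(v)\in E^\times$ and $q'(v')\in F^\times q(v)$.*

*Moreover, for $w\in E^\times$, the map $R_w$ extends to an element of $\operatorname{Str}(J)$ if and only if $w\in F^\times\operatorname{Sim}(q)$. The $\operatorname{Str}(J)$-orbits of isotopic embeddings $E\to J$ are in bijection with $E^\times/F^\times\operatorname{Sim}(q)$.*

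**Theorem 3.** *Isotopic Albert algebras with the same invariant $f_5$ are isomorphic.*

Theorem 3 was known for reduced algebras, for first Tits constructions, and for algebras with a common simple 9-dimensional subalgebra (see [Pe], [PT]). It reduces Serre's question, whether $f_3,f_5,g_3$ classify Albert algebras, to showing that algebras with equal invariants are isotopic. It also gives a negative answer to a 2026 question of Petersson and Thakur (Corollary 5.2).

**Theorem 4.** *Let $G$ be of type ${}^2E_6$ with $t_G=0$, and let $K/F$ be the quadratic extension over which $G$ becomes inner.*

* (a) *If $G_K$ is isotropic, then $G$ has an outer automorphism over $F$.*
* (b) *In every case, $G$ has an outer automorphism over an extension of degree 1 or 3.*
* (c) *If $\operatorname{char}F\ne2,3$ and $G$ becomes quasi-split over a separable extension of odd degree, then $G$ has an outer automorphism over $F$.*

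In (a), $G$ itself may be anisotropic. Every group in Theorem 4 is obtained by twisting with a class $\xi\in H^1(F,G^q)$, where $G^q$ is quasi-split and simply connected. Let $r(\xi)$ be the Rost invariant.

**Corollary 5.** *Suppose $\operatorname{char}F\neq2,3$. Then $(*)$ holds for such a group whenever the order of $r(\xi)$ is not divisible by 6. It holds for all groups of type $E_6$ if $\operatorname{cd}_2F\le2$ or $\operatorname{cd}_3F\le 2$.*

I do not settle the remaining case of ${}^2E_6$. By (b) and the inner case, the outer component of $\operatorname{Aut}(G)$ always has a zero-cycle of degree one. A counterexample would therefore also answer Serre's question on zero-cycles on torsors in the negative.

## 2. Preliminaries

### Albert algebras

Write $N,T,\sharp$ for the norm, trace and adjoint of $J$, and $\times$ for the linearization of $\sharp$. Thus $U_xy=T(x,y)x-x^\sharp\times y$. The isotope $J^{(p)}$ has unit $p^{-1}$, adjoint $N(p)U_p^{-1}x^\sharp$ and trace $T(U_px,y)$. An element $x$ has *rank one* if $x\neq0=x^\sharp$.

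We use the following standard facts, valid in all characteristics [GPR].

**(A1)** $J$ is reduced if and only if $N$ is isotropic, if and only if $J$ has an element of rank one. Reduced algebras are classified up to isotopy by the Pfister form $f_3$, and up to isomorphism by the Pfister forms $f_3,f_5$ [GPR, 41.8, 41.21]. If $J$ has a nonzero nilpotent element, then $f_5$ is hyperbolic [GPR, §41].

**(A2)** There is a unique reduced algebra $J_{\rm red}$ that becomes isomorphic to $J$ over every field reducing $J$ [PR, 2.8]. By definition, $f_i(J)=f_i(J_{\rm red})$.

**(A3)** The group $\mathbf{Str}(J)$ is connected reductive. The map $g\mapsto g(1)$ makes it a torsor over $J^\times$ under $\mathbf{Aut}(J)$, which has type $F_4$. The variety $X\subset\mathbb P(J)$ of rank one lines is a flag variety of $\mathbf{Str}(J)$. Over $\bar F$, all embeddings $E\to J$ are conjugate under $\mathbf{Aut}(J)$, with stabilizer $\mathrm{Spin}_8$.

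### Marked algebras

A *marked algebra* $(J,E)$ is an Albert algebra with an embedding of $E$. Isomorphisms of marked algebras are the identity on $E$.

The space $E^\perp\subset J$ is an $E$-module under $e\cdot v=-e\times v$. The Springer form $q:E^\perp\to E$ is defined by letting $-q(v)$ be the $E$-component of $v^\sharp$.

Over $\bar F$ we may take $J=\operatorname{Her}_3(C)$, where $C$ is the octonion algebra with norm $n$, and $E=\sum\bar Fc_i$ the diagonal. For $x=\sum(\alpha_ic_i+u_i[jl])$, summed over cyclic permutations $(ijl)$ of $(123)$,
$$
x^\sharp=\sum\Big(\big(\alpha_j\alpha_l-n(u_i)\big)c_i+\big(\overline{u_ju_l}-\alpha_iu_i\big)[jl]\Big). \tag{1}
$$
Hence $q$ has components $q_i(v)=n(u_i)$. In particular $q$ is nonsingular, so it represents a unit of $E$.

For $e\in E^\times$, we mark $J^{(e)}$ by $x\mapsto xe^{-1}$. The operator $U_e$ acts as $e^2$ on $E$ and as $e^\sharp$ on $E^\perp$. The isotope formulas then show that the module $E^\perp$ is unchanged, and that
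$$
(J^{(e)},E)\text{ has Springer form }e^\sharp q. \tag{2}
$$

Let $L\subset\mathbf{Str}(J)$ be the subgroup scheme that geometrically stabilizes each line $\bar Fc_i$. Each $g\in L$ acts on $E$ as multiplication by $\rho(g)=g(1)$. Since $\rho(U_e)=e^2$, we have an exact sequence
$$
1\to D\to L\xrightarrow{\ \rho\ }R_{E/F}\mathbb G_m\to1,
$$
where $D$ is a form of $\mathrm{Spin}_8$. Thus $L$ is connected reductive.

Put $\mathcal N=\rho(L(F))$. This is the group of those $w$ for which $R_w$ extends to $\operatorname{Str}(J)$. It contains $F^\times E^{\times2}$. The isomorphisms $J^{(e)}\to J^{(e')}$ are the elements of $\operatorname{Str}(J)$ sending $e^{-1}$ to $e'^{-1}$, so
$$
(J^{(e)},E)\cong(J^{(e')},E)\iff e/e'\in\mathcal N. \tag{3}
$$

### Torsors on the line

Our use of the next lemma follows Gille's proof of the norm principle [Gi97]. For a closed point $x\in\mathbb P^1_F$, let $\mathcal O_x$ be the completed local ring and $F_x$ its fraction field.

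**Lemma 2.1.** *Let $H$ be a connected reductive $F$-group, and $\mathcal P$ an $H$-torsor over a nonempty open $U\subset\mathbb P^1_F$. Suppose that for each $x\notin U$ the torsor $\mathcal P_{F_x}$ extends to $\mathcal O_x$, for example because it is trivial. Then all fibres of $\mathcal P$ over $U(F)$ are isomorphic.*

*Proof.* By formal gluing, $\mathcal P$ extends to $\mathbb P^1_F$. A torsor on $\mathbb P^1_F$ under a connected reductive $F$-group has isomorphic fibres at any two rational points. This theorem goes back to Raghunathan–Ramanathan and Gille; see [ČF] for a proof in all characteristics. ∎

**Lemma 2.2.** *Let $F$ be infinite, and $Y$ an $F$-rational homogeneous space of a connected reductive group $H$. For $y_0,y_1\in Y(F)$, there is a rational map $f:\mathbb P^1\dashrightarrow Y$, defined at $0$ and $1$, with $f(i)\in H(F)y_i$.*

*Proof.* The set $H(F)$ is dense in $H$. So we may move both points into an open subset of $Y$ that is isomorphic to an open subset of affine space. Join them by a line. ∎

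## 3. Proof of Theorem 1

Let $\mathcal X=R_{E/F}(X_E)$, a projective variety that is geometrically $X^3$. Let $\mathcal F\subset\mathcal X$ be the open set of triples $([z_1],[z_2],[z_3])$ with $T(z_1\times z_2,z_3)\neq0$.

For a field $k\supset F$, a $k$-point of $\mathcal X$ is represented by some $z\in J_k\otimes_kE_k$, unique up to $E_k^\times$. It defines a nonzero $k$-linear map
$$
i_z:E_k\to J_k,\qquad e\mapsto(\mathrm{id}\otimes T_E)(ez).
$$
Geometrically $i_z(e)=\sum e_iz_i$, so
$$
N(i_z(e))=T(z_1\times z_2,z_3)\,N_E(e). \tag{4}
$$

If the point lies in $\mathcal F$, then $i_z$ is an isotopic embedding. To see this, pass to the isotope with unit $z_1+z_2+z_3$. Then (4) gives $T(z_1)=1$, so
$$
z_1\times(z_2+z_3)=z_1\times1=z_2+z_3 .
$$
Comparing with $1=1^\sharp=\sum z_j\times z_l$ gives $z_2\times z_3=z_1$, and likewise cyclically. Hence $i_z$ preserves unit, norm and adjoint.

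Conversely, every isotopic embedding is some $i_z$. So $\mathcal F(k)$ is the set of isotopic embeddings modulo the maps $R_e$ with $e\in E_k^\times$.

After replacing $J$ by an isotope, we may assume that $i$ is an inclusion. By (A3), $\mathcal F=\mathbf{Str}(J)/L$.

**It suffices to show that $\operatorname{Str}(J)$ is transitive on $\mathcal F(F)$.** Indeed, transitivity gives $gi=i'R_w$ for some $w\in E^\times$. Replacing $g$ by $N(w)^{-1}gU_w$ replaces $w$ by $w^3/N(w)$, which has norm 1.

If $F$ is finite, transitivity follows from Lang's theorem for $L$. Assume that $F$ is infinite.

**Step 1: $J$ is reduced.** Then $X(F)$ is dense in $X$. Choose $p$ of rank one whose $E$-component $p_E$ is invertible. This is a nonempty open condition, as the matrix with all entries 1 shows.

Choose $e_0\in E^\times$ of trace zero and put $e=e_0p_E^{-1}$. In $J^{(e)}$, the element $p$ has adjoint zero and trace $T(p,e)=0$, so it is nilpotent.

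Thus every point of $\mathcal F(F)$ is represented by an embedding into an isotope with nonzero nilpotents. By (A1), any two such isotopes are isomorphic. After applying an element of $\operatorname{Str}(J)$, two given points are therefore represented by embeddings into the same isotope. They are conjugate by (B).

**Step 2: $J$ is arbitrary.** The flag variety $X_E$ has an $E$-point, so $\mathcal X$ and $\mathcal F$ are rational.

Let $y_0\in\mathcal F(F)$ be the base point and $y_1$ any other rational point. Choose $f$ as in Lemma 2.2 and extend it to a morphism $\mathbb P^1\to\mathcal X$. Pull the $L$-torsor $\mathbf{Str}(J)\to\mathcal F$ back to $U=f^{-1}(\mathcal F)$.

Let $x\notin U$ have residue field $k$. By (4), the point $f(x)$ gives a nonzero subspace of $J_k$ on which $N$ vanishes. Thus $X(k)\neq\emptyset$. Since $X$ is smooth, Hensel's lemma gives $X(F_x)\ne\emptyset$, so $J_{F_x}$ is reduced. By Step 1, our torsor is trivial over $F_x$.

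Its fibre at $0$ is trivial, so by Lemma 2.1 its fibre at $1$ is trivial. This says that $y_1\in\operatorname{Str}(J)y_0$. ∎

## 4. Proof of Theorem 2

**Lemma 4.1.** *If $v,v'\in E^\perp$ and $q(v),q(v')\in E^\times$, then $q(v')/q(v)\in\mathcal N$.*

*Proof.* If $F$ is finite, then $\mathcal N=E^\times$ by Lang's theorem for $D$. Assume that $F$ is infinite.

Let $\Sigma\subset\mathbb P(E^\perp)$ be the locus where at least two of the $q_i$ vanish. It has codimension 2 and contains neither $[v]$ nor $[v']$. For general $v''$, the lines joining $[v'']$ to $[v]$ and to $[v']$ miss $\Sigma$. We may therefore assume that $v,v'$ span a line missing $\Sigma$.

Put $v(t)=(1-t)v+tv'$ and $a(t)=q(v(t))/q(v)$. Pull the $D$-torsor $\rho$ back along $a$. By Lemma 2.1, it suffices to prove the following for each closed point $x$: modulo $\rho(L(F_x))$, the element $a$ is a unit of $E\otimes\mathcal O_x$.

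At $x=\infty$, first divide $v(t)$ by $t$, which changes $a$ by a square. Now $a$ is integral at $x$. If it is not a unit, its reduction vanishes at exactly one geometric point of $\operatorname{Spec}E$. That point is rational over the residue field. By Hensel's lemma,
$$
E\otimes\mathcal O_x=\mathcal O_x\times E_2,\qquad a=(a_1,a_2),\qquad a_2\in E_2^\times .
$$

Let $c=(1,0)$, and let $u=c\cdot v$ and $u'=c\cdot v(t)$. Then $a_1=q_1(u')/q_1(u)$. By (1), the element $c+u$ is invertible, and $U_{c+u}$ acts on $E$, in split coordinates, by
$$
(\alpha_1,\alpha_2,\alpha_3)\mapsto(\alpha_1,\ q_1(u)\alpha_3,\ q_1(u)\alpha_2).
$$
Hence $a_1U_{c+u}U_{c+u'}^{-1}$ lies in $L(F_x)$, and its image under $\rho$ is $(a_1,1)$. So $a$ is congruent to the unit $(1,a_2)$. ∎

The implications (a)⇒(b)⇒(c) of Theorem 2 are clear. Assume (c). By Theorem 1, $(J',E)\cong(J^{(w)},E)$ for some $w$ of norm 1. By (2), $q'\cong w^{-1}q$. So (c) says that $w$ is a scalar times a quotient of two unit values of $q$. Lemma 4.1 gives $w\in\mathcal N$, and (3) gives (a).

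Lemma 4.1 also gives $F^\times\operatorname{Sim}(q)\subset\mathcal N$. Conversely, if $w\in\mathcal N$, then $w^\sharp q\cong q$ by (2) and (3). Hence $w=N(w)/w^\sharp\in F^\times\operatorname{Sim}(q)$.

Finally, by Theorem 1 every orbit of isotopic embeddings contains some $R_w:E\to J$. The maps $R_w$ and $R_{w'}$ lie in the same orbit exactly when $w/w'\in\mathcal N$. ∎

## 5. Proof of Theorem 3

The next result was suggested by the Kuznetsov–Prokhorov rationality theorem for the Fano threefold of orthogonal triples in $\mathbb P^2$ [KP].

**Proposition 5.1.** *Let $F$ be infinite and $E\subset J$ a separable cubic field. Then the variety $\mathcal E=\mathbf{Aut}(J)/D$ of embeddings $E\to J$ is $F$-rational.*

*Proof.* Geometrically, $\mathcal E$ is the irreducible variety of frames $(d_1,d_2,d_3)$, that is, triples of orthogonal primitive idempotents. Its dimension is $52-28=24$.

Let $Q_i$ be the smooth 8-dimensional quadric of rank one lines in $\bar Fc_j+\bar Fc_l+C[jl]$. The rule
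$$
(d_i)\mapsto([d_i\times c_i])\in Q_1\times Q_2\times Q_3
$$
is Galois equivariant. It defines a rational map $\pi:\mathcal E\dashrightarrow R_{E/F}Q$, where $Q$ is a quadric over $E$. We check over $\bar F$ that $\pi$ is birational. Indices are taken modulo 3.

Work near the frame $d_i=c_{i+1}$. Let $P_i$ be the multiple of $d_i$ whose $c_{i+1}$-coefficient is 1. In the notation of (1), let $y_i$ be its coordinate $u_i$, and $x_i$ its coordinate $u_{i-1}$.

The equation $P_i^\sharp=0$ expresses the other coordinates of $P_i$ as polynomials in $x_i,y_i$, and $d_i=P_i/T(P_i)$. Moreover
$$
P_i\times c_i=n(y_i)c_j+c_l-y_i[jl],
$$
so $\pi$ is given in affine coordinates by $y=(y_1,y_2,y_3)$.

Orthogonality gives $\{P_i\,P_{i+1}\,c_{i+2}\}=0$, where
$$
\{abc\}=T(a,b)c+T(c,b)a-(a\times c)\times b .
$$
By (1), the coordinate $u_i$ of this equation reads
$$
y_i+x_{i+1}+\overline{y_{i+1}x_i}=0\qquad(i=1,2,3).
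$$
This is a square linear system for $(x_1,x_2,x_3)\in C^3$. It is invertible at $y=0$, which is the value of $y$ at the frame $d_i=c_{i+1}$.

So the 24 coordinates of $y$ generate the function field of $\mathcal E_{\bar F}$, and $\pi$ is birational. Since $\mathcal E(F)$ is dense, $Q$ has an $E$-point. Hence $Q$ and $R_{E/F}Q$ are rational. ∎

*Proof of Theorem 3.* Suppose $f_5(J^{(p)})=f_5(J)$. By (A1) we may assume that $J$ is a division algebra, so $F$ is infinite. The $\operatorname{Str}(J)$-orbit of $p^{-1}$ is dense in $J$. We may therefore assume that $p$ lies in a separable cubic subfield $E\subset J$.

**Step 1: a marked reduced model.** The variety $\mathcal F$ of §3, formed for $J_{\rm red}$ and $E$, is rational and so has an $F$-point. Thus some isotope $J_1$ of $J_{\rm red}$ is marked by $E$.

Let $b$ and $b_1$ be unit values of the Springer forms of $J$ and $J_1$. Put $J_0=J_1^{(b_1/b)}$. By (2), its Springer form $q_0$ represents $N(b_1/b)\,b\in F^\times b$. Theorem 2 and (A2) give
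$$
(J,E)_k\cong(J_0,E)_k\quad\text{for every field $k$ reducing }J. \tag{5}
$$

Take $k=E$ in (5) and apply the multiplication map $E\otimes E\to E$. This gives $q\cong q_0$. By Theorem 2, the group $\mathcal N$ is the same for $J$ and $J_0$.

Over $E$, statement (5), fact (A1) and the hypothesis give
$$
J_0^{(p)}\cong J^{(p)}\cong J\cong J_0 .
$$
The algebras $J_0^{(p)}$ and $J_0$ are reduced, and $[E:F]$ is odd. By Springer's theorem and (A1), $J_0^{(p)}\cong J_0$ over $F$.

**Step 2: a path of isotopes.** Let $j_0:E\to J_0$ be the marking. By Step 1 there is an embedding $j_1$ with $(J_0,j_1)\cong(J_0^{(p)},E)$. Proposition 5.1 and Lemma 2.2 give a rational family of embeddings $j(t)$ whose values at $0$ and $1$ are conjugate to $j_0$ and $j_1$.

Over the semilocal ring of $\{0,1\}\subset\mathbb P^1$, the Springer form of $j(t)$ represents a unit $a(t)$, by the Chinese remainder theorem. Put $e(t)=a(0)/a(t)$.

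Since $q_0$ represents $a(0)$, the form $e(t)^\sharp q_0$ represents $N(e(t))\,a(t)$. Theorem 2 gives
$$
(J_0^{(e(t))},E)\cong(J_0,j(t)),
$$
both over $F(t)$ and at $t=1$. Using (3), we obtain
$$
J_0^{(e(t))}\cong (J_0)_{F(t)},\qquad e(0)=1,\qquad e(1)\in p\,\mathcal N. \tag{6}
$$

**Step 3: the same path in $J$.** Pull the $\mathbf{Aut}(J)$-torsor $\mathbf{Str}(J)\to J^\times$ back along $e(t)^{-1}$. The result is the torsor of isomorphisms $J\to J^{(e(t))}$. Let $x$ be a closed point of $\mathbb P^1$.

If $E\otimes F_x$ is a field, it is unramified over $F_x$. Then $e(t)$ is an element of $F_x^\times$ times a unit of $E\otimes\mathcal O_x$. Scalars lie in the structure group, so the torsor extends to $\mathcal O_x$.

Otherwise $F_x$ reduces $J$. By (5) and (6), over $F_x$ we have
$$
J^{(e(t))}\cong J_0^{(e(t))}\cong J_0\cong J,
$$
so the torsor is trivial there.

Lemma 2.1 now gives $J\cong J^{(e(1))}$. Finally $J^{(e(1))}\cong J^{(p)}$ by (3) and (6). ∎

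An algebra is *homogeneous* if it is isomorphic to all its isotopes. Petersson and Thakur [PT, §1] ask whether every homogeneous Albert division algebra is a first Tits construction.

**Corollary 5.2.** *There is a homogeneous Albert division algebra that is not a first Tits construction.*

*Proof.* Start with an Albert division algebra whose $f_3$ is anisotropic [PR]. Repeatedly pass to function fields of 5-fold Pfister quadrics and take the union. This gives a field $F$ over which all 5-fold Pfister forms are hyperbolic.

The form $f_3$ stays anisotropic, by the subform theorem. Each step is a quadratic extension of a purely transcendental extension, so the cubic norm stays anisotropic too. Over $F$, the algebra is homogeneous by Theorem 3. It is not a first Tits construction, since those have hyperbolic $f_3$. ∎

## 6. Groups of type ${}^2E_6$

We may assume that $G$ is simply connected. We may also assume that $F$ is infinite, since otherwise $G$ is quasi-split. Let $\chi:\operatorname{Gal}(F_s/F)\to\mathbb Z/2$ be the character of $K$.

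In this section $J$ is the split Albert algebra and $\mathbf E_6$ is the isometry group of its norm. Let $g^\dagger$ be the inverse of the transpose of $g$ with respect to $T$. Then $\dagger$ is an outer involution, and twisting $\mathbf E_6$ by $\dagger^\chi$ gives $G^q$.

Since $t_G=0$, we have $G={}_\xi G^q$ for some $\xi\in H^1(F,G^q)$. The group $G_K$ is the isometry group of the norm of an Albert $K$-algebra $V$. It is isotropic exactly when $V$ is reduced, and then it has a parabolic subgroup with Levi factor of type $D_4$.

We use these properties of the Rost invariant [GMS], [Gi00].

* It is invariant under automorphisms of the group.
* Its restriction to a root subgroup $\mathrm{SL}_1(Q)$ of a simply laced group, with $Q$ a quaternion algebra, is the Rost invariant of $\mathrm{SL}_1(Q)$. The latter has trivial kernel.
* Under twisting, $r(z\cdot\xi)=r(\xi)+r_G(z)$ for $z\in H^1(F,G)$.

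**Lemma 6.1.** *If ${}_\xi G^q\cong{}_{\xi'}G^q$, then $\xi'\in\{\xi,\xi^\dagger\}$ over an extension of degree 1 or 3.*

*Proof.* We have $\operatorname{Aut}(G^q)=G^q_{\rm ad}\rtimes\langle\dagger\rangle$. So the images of $\xi,\xi'$ in $H^1(F,G^q_{\rm ad})$ agree up to $\dagger$. Classes with the same image differ by an fppf torsor under the centre. Such a torsor is a scheme of length 3, so it has a point of degree 1 or 3. ∎

### Proof of Theorem 4(a)

**Step 1: a subgroup of inner type $D_4$.** Let $\mathcal P$ be the $F$-variety of parabolic subgroups with Levi type $D_4$. This type is self-opposite, and $R_{K/F}(\mathcal P_K)$ is rational. So some $P\in\mathcal P(K)$ is opposite to its Galois conjugate $\bar P$. The group $M=P\cap\bar P$ is defined over $F$. Let $M'$ be its derived group.

Take a maximal $F$-torus of $M$. A Galois element $\sigma$ acts on the roots of $G$ as $(-1)^{\chi(\sigma)}w_\sigma$, with $w_\sigma\in W(E_6)$. It preserves $P$ if $\chi(\sigma)=0$ and sends $P$ to its opposite otherwise.

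Thus $w_\sigma$ preserves the roots of $P$, so $w_\sigma\in W(D_4)$. Since $-1\in W(D_4)$, the group $M'$ has inner type.

Over $K$, the connected centre of $M$ is split. Its weight spaces on $V$ have dimensions $1,1,1,8,8,8$, and they include the three 8-dimensional representations $V_1,V_2,V_3$ of $M'$. So the corresponding Tits algebras are split by $K$, and have index at most 2.

**Step 2: a root subgroup $\mathrm{SL}_1(Q)$.** By Step 1, the twisted form of $\operatorname{Gr}_2(V_1)\times\operatorname{Gr}_2(V_2)$ attached to $M'$ has an $F$-point, so it is rational. Choose a general $F$-point $(\Pi_1,\Pi_2)$ and work over $F_s$.

The plane $\Pi_2$ is nondegenerate, so it contains exactly two isotropic lines. By triality these correspond to complementary maximal isotropic subspaces $W,W'\subset V_1$. For general $\Pi_1$, its projections $\Pi\subset W$ and $\Pi'\subset W'$ are planes in perfect duality.

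Let $\mathrm{SL}(\Pi)$ act dually on $\Pi'$ and trivially on $(\Pi\oplus\Pi')^\perp$. This is a root $\mathrm{SL}_2$ of $\mathrm{SO}(V_1)$. It lifts to a root $\mathrm{SL}_2$ of $M'$, hence of $G$, which we call $A$.

The construction is symmetric in $W,W'$ and equivariant under the adjoint group of $M'$. So $A$ is defined over $F$, and $A\cong\mathrm{SL}_1(Q)$ for a quaternion algebra $Q$.

**Step 3: the commuting $A_5$.** Let $S$ be a maximal $F$-torus of $A$, and $H$ the derived group of $C_G(S)$. Then $H$ is simply connected of type $A_5$, commutes with $A$, and contains the centre of $G$.

The Galois group acts on the characters of that centre by $(-1)^\chi$. Hence $H=\mathrm{SU}(B,\tau)$, with $B$ of degree 6 over $K$.

The 15-dimensional space $V^S$ is defined over $K$. Geometrically it is the exterior square of a 6-dimensional representation of $H$. Therefore $2[B]=0$.

By [QT, Theorems 1.1 and 1.3], the group $\mathrm{SU}(B,\tau)$ has an outer automorphism over $F$ whenever $B$ has degree 6 and exponent at most 2. Let $\phi$ be one for $H$.

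**Step 4: the obstruction to extending $\phi$.** Over $F_s$, a Chevalley involution for a maximal torus of $AH$ is outer on $G$ and restricts to an outer automorphism of $H$. The Levi subgroup $C_{G_{\rm ad}}(S)$ maps onto $H_{\rm ad}$ with kernel $\mathbb G_m$, so the map is onto on $F_s$-points. Thus $\phi$ extends to an outer automorphism $\theta$ of $G_{F_s}$.

The cocycle $z_\sigma=\theta^{-1}\sigma(\theta)$ takes values in the centralizer of $H$ in $G_{\rm ad}(F_s)$. The group $A$ embeds in $G_{\rm ad}$, and we claim that this centralizer is $A(F_s)$.

Indeed, the only roots orthogonal to those of $H$ are the two roots of $A$. So an element centralizing $H$ has the form $as$ over $\bar F$, with $a\in A$ and $s$ in the maximal torus. All roots of $H$ vanish on $s$. In the adjoint group, their common kernel is the one-dimensional torus $S\subset A$. This proves the claim.

Hence $z$ defines a class in $H^1(F,A)=F^\times/\operatorname{Nrd}(Q^\times)$.

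**Step 5: the obstruction vanishes.** The map $\theta$ is an $F$-isomorphism ${}_zG\to G$. By Lemma 6.1, $r(z\cdot\xi)=r(\xi)$ over an extension $F'$ of degree 1 or 3. Over $F'$ we therefore have
$$
r_A(z)=r_G(z)=0,
$$
so $z$ is trivial over $F'$.

By Springer's theorem, a scalar that becomes a reduced norm of $Q$ over an extension of odd degree is already one over $F$. So $z_\sigma=a^{-1}\sigma(a)$ for some $a\in A(F_s)$. Then $\theta a^{-1}$ is an outer automorphism defined over $F$. ∎

### Proof of Theorem 4(b)

Let $\operatorname{Aut}(\mathbf E_6)$ act on $\mathbb P(J)\times\mathbb P(J)$ by $g(x,y)=(gx,g^\dagger y)$ and $\dagger(x,y)=(y,x)$. The rational functions
$$
\beta=\frac{T(x^\sharp,y^\sharp)}{T(x,y)^2},\qquad \gamma=\frac{N(x)N(y)}{T(x,y)^3}
$$
are invariant. So they descend to the twisted form attached to $G$, which is the rational variety $R_{K/F}\mathbb P(V)$.

At a general $F$-point we get $\beta,\gamma\in F$. With the normalization $T(x,y)=1$,
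$$
N(y)\,N(sy^{-1}-x)=s^3-s^2+\beta s-\gamma .
$$
Choose a root $s$ such that $F'=F(s)$ has degree 1 or 3.

The line $[sy^{-1}-x]$ is well defined and depends $\mathbf E_6$-equivariantly on $([x],[y])$. It therefore gives a $KF'$-point of the norm hypersurface of $V$. So $G_{KF'}$ is isotropic, and part (a) applies over $F'$. ∎

### Proof of Theorem 4(c)

By (a) we may assume that $G$ is anisotropic. By Lemma 6.1, $\xi$ becomes trivial over a separable extension $F'$ of odd degree $m$.

We use Gille's norm principle [Gi97, II.3.2]. Let $\tilde H\to H$ be a central isogeny of semisimple groups with kernel $\mu_2$, over a field $k$ of characteristic not 2. Let $\delta:H(k)\to k^\times/k^{\times2}$ be the connecting map. *If $k'/k$ is finite separable and $h\in H(k')$ is R-equivalent to 1, then $N_{k'/k}\delta(h)\in\delta(H(k))$.*

**Step 1: a group of type $E_7$.** The Tits–Kantor–Koecher construction makes $\mathbf{Str}(J)$ a Levi subgroup of the split adjoint group $\mathbf E_7$. It also gives a subgroup $\mathrm{PGL}_2\subset\mathbf E_7$ with two properties:

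* the cocharacter $\omega(s)=\operatorname{diag}(s,1)$ is the minuscule coweight, central in $\mathbf{Str}(J)$;
* the element $w=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ acts on $\mathbf E_6$ as $\dagger$.

Since $\omega$ is not in the coroot lattice, the preimage of $\mathrm{PGL}_2$ in the simply connected cover is $\mathrm{SL}_2$.

Let $k=F((t))$. The involution $w_t=\omega(t)w$ also acts on $\mathbf E_6$ as $\dagger$. Let $G_7$ be the twist of $(\mathbf E_7)_k$ by the cocycle $\sigma\mapsto\xi_\sigma w_t^{\chi(\sigma)}$.

Over $k'=F'((t))$ the class $\xi$ is trivial. So $G_7$ contains $\mathrm{PGL}_1(Q')$ over $k'$, where $Q'$ is the quaternion algebra $(Kk'/k',t)$. This subgroup is rational, and $\delta$ restricts on it to the reduced norm, which takes the value $-t$.

The norm principle gives $g\in G_7(k)$ with $\delta(g)=(-t)^m$. Thus $\delta(g)$ has odd valuation.

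**Step 2: reduction of $g$.** Consider the Bruhat–Tits building [BT] of $G_7$ over the maximal unramified extension $k^{\rm nr}$, where $G_7$ is split. Let $o$ be the standard special vertex, and $e$ the edge joining $o$ to the special vertex $\omega(t)o$.

The group $\mathbf E_6(F_s)$ fixes $e$ pointwise, and $w_t$ reverses it. So $e$ is stable under the twisted Galois action, and its midpoint is its only fixed point.

The reductive quotient of the parahoric subgroup of $e$ is an $F$-form of $\mathbf{Str}(J)$ with derived group $G$. It has no proper parabolic $F$-subgroup, since $G$ is anisotropic. Hence no other Galois-stable facet has $e$ in its closure. The Galois-fixed locus of the building is convex, so it consists of the midpoint alone.

It follows that $g$ stabilizes $e$. Conjugation by $g$ therefore induces an $F$-automorphism of the reductive quotient, and so of $G$.

Units of $k^{\rm nr}$ are squares, so $\delta(g)=\delta(\omega(t))$ over $k^{\rm nr}$. Thus $g$ differs from $\omega(t)$ by an element coming from the simply connected group. Like $\omega(t)$, it acts on the affine diagram $\tilde E_7$ by the nontrivial symmetry.

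The Dynkin diagram of the reductive quotient is $\tilde E_7$ with its two special nodes removed. That symmetry restricts to the nontrivial symmetry of $E_6$. So the induced automorphism of $G$ is outer. ∎

### Proof of Corollary 5

Up to sign, the 3-primary part of $r(\xi)_K$ is $g_3(V)$, which vanishes exactly when $V$ is reduced [KMRT, §40]. So if $r(\xi)$ has order prime to 3, Theorem 4(a) applies.

If $r(\xi)$ has odd order, it vanishes over the fixed field of a Sylow 2-subgroup of the Galois group. It therefore vanishes over some finite separable extension of odd degree. The Rost invariant of quasi-split $E_6$ has trivial kernel [Ga01], so $G$ becomes quasi-split there, and Theorem 4(c) applies.

Finally, if $\operatorname{cd}_pF\le2$, the $p$-primary part of $r(\xi)$ vanishes. For inner groups $(*)$ is known, and for $t_G\neq0$ both sides of $(*)$ are trivial. ∎
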